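\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cant}{2^{\omega}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tow}{\mathcal{T}}
\newcommand{\Near}{\mathcal{N}}
\newcommand{\Xp}{X_{\infty}}
\newcommand{\near}[1]{\mathrel{\triangleleft_{#1}}}
\newcommand{\Rest}[1]{\lceil_{#1}}
\DeclareMathOperator{\dec}{dec}

\title{Borel Graphings of Orbit Equivalence Relations}
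\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which orbit equivalence relations are the connectedness relation of a
Borel graph, and prove that all of them are. For every Borel action of a Polish
group there is a Borel graph whose components are the orbits and have diameter
at most two. This answers a question of Arant, Kechris, and Lutz. The proof works
for all open Polish groupoids. It attaches Cohen generic reals to the points of
an orbit and then applies a join argument of Posner--Robinson type, in which one
point decodes information hidden in a real that is generic for another. In the
second part of the paper we show that for group actions the decoding can be done
without a helping point. As a consequence, an orbit equivalence relation with
uncountable classes is Borel isomorphic to its product with the indiscrete
relation on Cantor space.
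\end{abstract}

\maketitle

%===========================================================
\section{Introduction}\label{sec:intro}

The aim of this paper is to determine how much of an orbit equivalence relation
can be recognized by Borel means. Let a Polish group $G$ act in a Borel way on a
standard Borel space $X$. Two points are equivalent if some group element carries
one to the other, so the orbit relation is analytic. For many familiar actions it
is not Borel, and then no Borel test on pairs decides it. One can ask for less: Is
there a Borel test that accepts only equivalent pairs, and accepts enough of them
to generate the relation?

A \emph{Borel graphing} of an equivalence relation $E$ on $X$ is a symmetric,
irreflexive Borel relation on $X$ whose connected components are the $E$-classes.
It has \emph{diameter at most $k$} if any two equivalent points are joined by a
path with at most $k$ edges. If $E$ has a Borel graphing, it is called
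\emph{Borel graphable}.

These relations were investigated by Arant, Kechris, and Lutz~\cite{AKL}.
Graphability is a real restriction on an analytic equivalence relation. One with
countable classes is Borel graphable only if it is Borel, and it is shown
in~\cite{AKL} that the relation $\omega_1^x=\omega_1^y$ is Borel graphable if and
only if there is a non-constructible real. Arant, Kechris, and Lutz call a Polish
group \emph{graphic} if the orbit relations of all its Borel actions are Borel
graphable. Locally compact groups are graphic, since their orbit relations are
Borel. They prove that the infinite symmetric group $S_\infty$ and all connected
Polish groups are graphic, and that graphic groups are closed under countable
products. They leave open whether every Polish group is graphic, and we are not
aware of later progress on this question.

\medskip
Our first main result answers it.

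\begin{mthm}\label{thm:first}
The orbit equivalence relation of any Borel action of a Polish group has a Borel
graphing of diameter at most two. In particular, every Polish group is graphic.
\end{mthm}

The bound is optimal, because only Borel relations have graphings of diameter
one. We prove more in Theorem~\ref{thm:general}. The action can be replaced by an
open Polish groupoid, and the conclusion also holds for every analytic
equivalence relation that contains an orbit relation of a Polish group with
uncountable classes.

The proof adapts an idea from the work of Reimann and Slaman~\cite{RS} on
randomness for continuous measures. They show that, for each $n$, all but
countably many reals are $n$-random for such a measure. They first obtain the
property they need for all sufficiently complicated reals. They then reach an
arbitrary real outside a countable model by a join theorem in the style of Posner
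and Robinson~\cite{PR}. Using a forcing of Kumabe and Slaman (see~\cite{SS}), they
build a generic object one dense set at a time, and between these steps they write
information in places that the given real can locate. The join of the real and the
generic is then as complicated as desired.

In our setting, a pair of points is seen to be equivalent once it is complicated
enough to compute a witness. Given equivalent points $x$ and $y$, we therefore
look for a third point $z$ that is generic for $x$ and computes a witness when
joined with $y$. The plan of storing a witness in a third point comes
from~\cite{AKL}, where Kumabe--Slaman forcing is also used, for the relation
$\omega_1^x=\omega_1^y$. Two things are needed to carry it out for an arbitrary
group. First, $z$ has to display a generic real in a form that can be read without
knowing $x$. We construct a single Borel map $\Psi\colon X\to\Cant$ that takes
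every uncountable orbit onto a comeager set. Second, $y$ has to tell the coded
information apart from the steps taken to meet dense sets. This requires $y$ to
be nontrivial relative to $x$, in the sense that a certain function attached to
$y$ is not dominated by the one attached to $x$. Of any two points, one has this
property relative to the other. So there is no exceptional set, and we need
neither determinacy nor any forcing beyond Cohen's.

It is natural to ask whether the help of $y$ is needed to decode $z$. We do not
know the answer for groupoids. For group actions, our second main result shows
that it is not.

\begin{mthm}\label{thm:second}
Suppose a Polish group acts in a Borel way on a standard Borel space $X$, and all
orbits are uncountable. Then there is a Borel bijection
$\Theta\colon X\times\Cant\to X$ such that $\Theta(x,r)$ lies in the orbit of $x$,
for all $x$ and $r$. In particular, there is a Borel map $X\to\Cant$ that takes
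every orbit onto $\Cant$.
\end{mthm}

This can be regarded as a Borel version, for all Polish groups, of Knight's
theorem~\cite{Kn} that any sufficiently complicated real can be coded into a copy
of a nontrivial countable structure. It also yields a second proof of
Theorem~\ref{thm:first}, though not of its extension to groupoids.

\medskip
Here is the plan of the paper. Section~\ref{sec:category} introduces Polish
groupoids and collects the facts about Baire category that we use. In
Section~\ref{sec:graph} we construct the map $\Psi$, prove the join lemma, and
deduce Theorem~\ref{thm:first}. Section~\ref{sec:coding} contains the proof of
Theorem~\ref{thm:second}.

\medskip
The only prerequisite is classical descriptive set theory, as presented
in~\cite{Ke}.

%===========================================================
\section{Category along Orbits}\label{sec:category}

In this section we fix our setting and prove some preliminary facts. The material
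in the first two subsections is essentially known; see Vaught~\cite{Va} for groups,
and Ramsay~\cite{Ra} and Lupini~\cite{Lu} for groupoids.

We write $\Str$ for the set of finite binary strings, $\sigma\subseteq\tau$ for
the prefix relation, $\sigma\tau$ for concatenation, and $c\Rest{n}$ for the first
$n$ bits of $c\in\Cant$. A set $D\subseteq\Str$ is \emph{dense open} if it is
closed under extensions and every string has an extension in $D$. A real
\emph{meets} $D$ if one of its initial segments is in $D$.

\subsection{Polish groupoids}

An \emph{open Polish groupoid} is a Polish space $\G$ of \emph{arrows} with a
groupoid structure such that the set $X\subseteq\G$ of units is closed,
multiplication and inversion are continuous, and the source and target maps
$s,t\colon\G\to X$ are continuous and open. The product $gh$ is defined when
$s(g)=t(h)$. For $x\in X$ put
\[
  \G_x=\{g\in\G : s(g)=x\},\qquad [x]=\{t(g) : g\in\G_x\}.
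\]
The set $[x]$ is the \emph{orbit} of $x$. The fiber $\G_x$ is closed, hence
Polish. For $g\in\G_x$, the right translation $h\mapsto hg$ is a homeomorphism
from $\G_{t(g)}$ onto $\G_x$ that preserves targets.

A continuous action of a Polish group $G$ on a Polish space $X$ gives an open
Polish groupoid $\G=G\times X$ with $s(g,x)=x$ and $t(g,x)=gx$. Here every fiber
is a copy of $G$. Becker and Kechris~\cite[Theorem~5.2.1]{BK} proved that every
Borel action of a Polish group on a standard Borel space is continuous for some
Polish topology that generates the Borel structure. Hence all Borel actions are
covered by this example.

Fix an open Polish groupoid $\G$, and a countable base $\U$ of nonempty open
subsets of $\G$ with $\G\in\U$. Let $d_0$ be a complete compatible metric on $\G$,
and put
\[
  d(g,h)=\max\{d_0(g,h),\ d_0(s(g),s(h)),\ d_0(t(g),t(h))\}.
\]
Then $d$ is complete and compatible as well, and $s$ and $t$ are $1$-Lipschitz for
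$d$. For $V\subseteq\G$ we write $Vg=\{hg : h\in V,\ s(h)=t(g)\}$.

\begin{lem}\label{lem:nbhd}
There are open sets $\G=V_0\supseteq V_1\supseteq\dots\supseteq X$ with
$V_n^{-1}=V_n$ and $V_{n+1}V_{n+1}\subseteq V_n$, such that for each $g\in\G_x$ the
sets $V_ng$ form a base of open neighborhoods of $g$ in $\G_x$.
\end{lem}

\begin{proof}
Suppose $V_n$ is given. For each unit $u$, choose $0<\varepsilon_u<2^{-n}$ such
that $gh\in V_n$ for all composable $g,h$ in the ball $B(u,3\varepsilon_u)$. Let
$W=\bigcup_u B(u,\varepsilon_u)$ and $V_{n+1}=W\cap W^{-1}$. If
$g\in B(u,\varepsilon_u)$ and $h\in B(v,\varepsilon_v)$ are composable, then
$d(u,v)<\varepsilon_u+\varepsilon_v$. So both arrows lie in the larger of the balls
$B(u,3\varepsilon_u)$ and $B(v,3\varepsilon_v)$, and $gh\in V_n$. Moreover,
$d(g,s(g))<2^{1-n}$ for $g\in W$. Hence the sets $V_n\cap\G_x$ form a neighborhood
base at $x$ in $\G_x$, and the last claim follows by right translation.
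\end{proof}

Note that $g'\in V_ng$ if and only if $g\in V_ng'$.

\subsection{Vaught transforms}

Whenever we call a subset of a fiber meager or comeager, we refer to the topology
of that fiber.

\begin{lem}\label{lem:vaught}
Let $Z$ be Polish, $B\subseteq Z\times\G$ Borel, and $U\subseteq\G$ open. Then the
set of all $(z,x)\in Z\times X$ such that $B_z\cap U\cap\G_x$ is nonmeager is
Borel.
\end{lem}

\begin{proof}
Consider the class of Borel sets $B$ for which this holds for all $U$. It contains
every $C\times U'$ with $C$ Borel and $U'$ open, since the set in question is then
$C\times s(U\cap U')$. It is closed under countable unions. It is also closed under
complements: by the Baire property, $(U\cap\G_x)\setminus B_z$ is nonmeager if and
only if there is $U'\in\U$ with $U'\subseteq U$ and $x\in s(U')$ such that
$B_z\cap U'\cap\G_x$ is meager.
\end{proof}

For Borel $A\subseteq X$ and $x\in X$, let
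\[
  A^x=\{g\in\G_x : t(g)\in A\}.
\]
We call $A$ \emph{negligible} if $A^x$ is meager for every $x$. Let $O(A)$ be the
set of all $z$ such that $A^z$ is comeager in some neighborhood of $z$ in $\G_z$.
By Lemmas~\ref{lem:nbhd} and~\ref{lem:vaught}, $O(A)$ is Borel. By right
translation,
\begin{equation}\label{eq:interior}
  O(A)^x \text{ is the largest open subset of $\G_x$ in which $A^x$ is comeager.}
\end{equation}
Therefore $A$ and $O(A)$ differ by a negligible set, and $O(A)$ does not change
when $A$ is changed by a negligible set. The operation $O$ preserves inclusion and
disjointness.

\begin{defn}\label{def:reading}
Let $(A_\sigma)_{\sigma\in\Str}$ be Borel sets such that $A_{\sigma0}$ and
$A_{\sigma1}$ are disjoint subsets of $A_\sigma$. The \emph{reading map} of this
family sends $z\in X$ to the unique $c\in\Cant$ with
$z\in\bigcap_nO(A_{c\Rest{n}})$ if there is one, and to $0^\omega$ otherwise.
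\end{defn}

The reading map is Borel.

\subsection{Perfect orbits}

Let $I_x$ be the set of all $y$ such that $\{g\in\G_x : t(g)=y\}$ is nonmeager.
These subsets of $\G_x$ are closed and pairwise disjoint, so $I_x$ is a countable
subset of $[x]$. By right translation, it depends only on $[x]$. We call the orbit
$[x]$ \emph{perfect} if $I_x=\emptyset$, and write $\Xp$ for the union of the
perfect orbits. Thus for $x\in\Xp$ the map $t$ is not constant on any nonempty
open subset of $\G_x$.

\begin{lem}\label{lem:perfect}
The set $\Xp$ is Borel, and so is the orbit relation on $X\setminus\Xp$. For a
continuous action of a Polish group, an orbit is perfect if and only if it is
uncountable.
\end{lem}

\begin{proof}
The set $\{(x,y) : y\in I_x\}$ is Borel by Lemma~\ref{lem:vaught}, and its sections
are countable. Two points $x,x'\notin\Xp$ lie in the same orbit if and only if
$I_x\cap I_{x'}\neq\emptyset$. The first two claims now follow from the
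Lusin--Novikov theorem~\cite[Theorem~18.10]{Ke}.

A countable orbit is not perfect, by the Baire category theorem. If the orbit of
$x$ under a group $G$ is not perfect, then some coset of the stabilizer of $x$ has
nonempty interior. So the stabilizer is open and has countable index.
\end{proof}

\subsection{Nearby sets}

For Borel $A\subseteq X$, let $\Near_n(A)$ be the set of all $z$ such that
$A^z\cap V_n$ is nonmeager. This set is Borel, and for $g\in\G_x$,
\begin{equation}\label{eq:near}
  t(g)\in\Near_n(A)\quad\Longleftrightarrow\quad A^x\cap V_ng\text{ is nonmeager}.
\end{equation}
We write $A\near{n}B$ if $A\setminus\Near_n(B)$ is negligible. Informally, almost
every point of $A$ can be moved into $B$ by an arrow in $V_n$. The relation is
preserved under countable unions on the left and under enlarging the set on the
right.

A set is \emph{thick} at a point if it is nonmeager in every neighborhood of that
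point. In a second countable space, every set is thick at all of its points
outside a meager set.

\begin{lem}\label{lem:near}
Let $A,B,C\subseteq X$ be Borel.
\begin{enumerate}[(1)]
\item $A\near{n}A$ for every $n$.
\item If $A\near{n+1}B$ and $B\near{n+1}C$, then $A\near{n}C$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A^x$ is thick at $g$, then $t(g)\in\Near_n(A)$ by~\eqref{eq:near}. This proves
(1). For (2), it suffices to show $\Near_{n+1}(B)\subseteq\Near_n(C)$. Let
$z\in\Near_{n+1}(B)$. The set $B^z\cap V_{n+1}$ is nonmeager, so it contains an
arrow $g$ with $t(g)\in\Near_{n+1}(C)$. Then $C^z$ is nonmeager in
$V_{n+1}g\subseteq V_n$.
\end{proof}

%===========================================================
\section{The Graphability Theorem}\label{sec:graph}

This section is devoted to the following general form of
Theorem~\ref{thm:first}.

\begin{thm}\label{thm:general}
Let $\G$ be an open Polish groupoid with unit space $X$, and let $E$ be an analytic
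equivalence relation on $X$ that contains the orbit relation of $\G$. Suppose that
every orbit which is not perfect is an $E$-class. Then $E$ has a Borel graphing of
diameter at most two.
\end{thm}

The proof goes as follows. We split $\Xp$ repeatedly, in such a way that a short
arrow suffices to pass from a piece to either of its halves. The reading map $\Psi$
of this family has the property that every real which is sufficiently generic for
$x$ is the value of $\Psi$ at a point of $[x]$, and such a point can be found in a
Borel way. Given equivalent $x$ and $y$, a join lemma provides a real that is
generic for one of them and from which the other decodes a witness to their
equivalence. The corresponding point will be adjacent to both.

\subsection{Splitting a Borel set}

We use a greedy construction of a kind familiar from the theory of countable Borel
equivalence relations (see~\cite{KM}).

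\begin{lem}\label{lem:split}
Let $A\subseteq\Xp$ be Borel and $n\in\omega$. There is a partition of $A$ into
Borel sets $A_0,A_1$ such that $A\near{n}A_0$ and $A\near{n}A_1$.
\end{lem}

\begin{proof}
Let $(B_k)_{k\in\omega}$ be a base for $X$. Put $C_0=A$ and
\begin{align*}
  P_k&=C_k\cap B_k\cap\Near_n(C_k\setminus B_k),\\
  Q_k&=(C_k\setminus B_k)\cap\Near_n(C_k\cap B_k),\\
  C_{k+1}&=C_k\setminus(P_k\cup Q_k).
\end{align*}

We first show $P_k\near{n}Q_k$. Fix $x$, and let $g\in P_k^x$ be such that
$(C_k\cap B_k)^x$ is thick at $g$. This excludes only a meager set of $g$. Since
$t(g)\in P_k$, the set of $g'\in V_ng$ with $t(g')\in C_k\setminus B_k$ is
nonmeager. For each such $g'$, the set $V_ng'$ is a neighborhood of $g$, so
$t(g')\in Q_k$ by~\eqref{eq:near}. Hence $t(g)\in\Near_n(Q_k)$. The same argument,
with $B_k$ and its complement exchanged, gives $Q_k\near{n}P_k$.

Next we show that $C=\bigcap_kC_k$ is negligible. Otherwise there is $x$,
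necessarily in $\Xp$, such that $C^x$ is comeager in a set of the form
$W=V_{n+1}g_0$ with $g_0\in\G_x$. Note that $W\subseteq V_ng$ for all $g\in W$. The
continuous map $t$ is not constant on $W$, so there is $k$ such that both
$W\cap B_k^x$ and $W\setminus B_k^x$ have nonempty interior in $\G_x$. Pick
$g\in W\cap B_k^x\cap C^x$. As $(C_k\setminus B_k)^x$ is nonmeager in
$W\subseteq V_ng$, we have $t(g)\in P_k$. This contradicts $t(g)\in C_{k+1}$.

Let $A_0=\bigcup_kP_k$ and $A_1=A\setminus A_0$, so that $Q_k\subseteq A_1$ for all
$k$. By the above and Lemma~\ref{lem:near}(1), each of the sets $P_k$, $Q_k$, and
$C$ stands in the relation $\near{n}$ to both $A_0$ and $A_1$. Their union is $A$.
\end{proof}

\subsection{Generic reals along an orbit}

Put $A_\emptyset=\Xp$. Given $A_\sigma$, use Lemma~\ref{lem:split} with
$n=|\sigma|+1$ to partition it into $A_{\sigma0}$ and $A_{\sigma1}$. Then
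\begin{equation}\label{eq:scheme}
  A_\sigma\near{|\sigma|}A_\tau\qquad\text{whenever }\sigma\subseteq\tau.
\end{equation}
This follows by induction on $|\tau|-|\sigma|$. The case $\sigma=\tau$ is
Lemma~\ref{lem:near}(1). If $\sigma i\subseteq\tau$, we have
$A_\sigma\near{|\sigma|+1}A_{\sigma i}\near{|\sigma|+1}A_\tau$, and
Lemma~\ref{lem:near}(2) applies.

Write $O_\sigma=O(A_\sigma)$, and let $\Psi\colon X\to\Cant$ be the reading map of
the family $(A_\sigma)$.

\begin{defn}
Let $x\in\Xp$. A pair $(U,\sigma)\in\U\times\Str$ is \emph{free for $x$} if
$U\cap O_\tau^x\neq\emptyset$ for all $\tau\supseteq\sigma$. If $(U,\sigma)$ and
$(U',\sigma')$ are free for $x$, we call $(U',\sigma')$ a \emph{successor} of
$(U,\sigma)$ for $x$ if
\[
  \sigma\subsetneq\sigma',\qquad \overline{U'}\subseteq U,\qquad
  \operatorname{diam}(U')\leq2^{-|\sigma|},\qquad U'\cap\G_x\subseteq O_\sigma^x.
\]
\end{defn}

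By~\eqref{eq:interior}, $U$ meets $O_\tau^x$ if and only if $A_\tau^x\cap U$ is
nonmeager, and $U'\cap\G_x\subseteq O_\sigma^x$ if and only if $A_\sigma^x$ is
comeager in $U'\cap\G_x$. So, for fixed pairs, both notions are Borel in $x$.

\begin{lem}\label{lem:free}
Let $x\in\Xp$.
\begin{enumerate}[(1)]
\item The pair $(\G,\emptyset)$ is free for $x$.
\item If $(U,\sigma)$ is free for $x$ and $\tau\supseteq\sigma$, then $(U,\sigma)$
has a successor $(U',\sigma')$ for $x$ with $\sigma'\supseteq\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $A_\emptyset^x=\G_x$ and $A_\emptyset\near{0}A_\tau$. So $A_\tau^x$ is
nonmeager for every $\tau$.

(2) The set $U\cap O_\tau^x$ is nonempty and open in $\G_x$. Choose $U'\in\U$ with
$\overline{U'}\subseteq U$ and $\operatorname{diam}(U')\leq2^{-|\sigma|}$ such that
\[
  \emptyset\neq U'\cap\G_x\subseteq O_\tau^x\subseteq O_\sigma^x.
\]
Choose $g_0\in U'\cap\G_x$ and $n>|\tau|$ with $V_{n-1}g_0\subseteq U'$. The sets
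$A_\rho^x$ with $|\rho|=n$ cover $\G_x$, so there is a string $\sigma'$ of length
$n$ such that $A_{\sigma'}^x$ is nonmeager in $V_ng_0$. Since $A_\tau^x$ is comeager
in $V_ng_0$, the string $\sigma'$ extends $\tau$. By~\eqref{eq:scheme}, there is
$g\in A_{\sigma'}^x\cap V_ng_0$ such that $t(g)\in\Near_n(A_\rho)$ for all of the
countably many $\rho\supseteq\sigma'$. For each such $\rho$, the set $A_\rho^x$ is
then nonmeager in $V_ng\subseteq V_{n-1}g_0\subseteq U'$. Hence $(U',\sigma')$ is
free for $x$, and it is a successor as required.
\end{proof}

We can now show that $\Psi$ attains all sufficiently generic values on each perfect
orbit, and does so uniformly.

\begin{prop}\label{prop:generic}
There are a Borel map $\Gamma\colon X\times\Cant\to X$ and dense open sets
$D_k^x\subseteq\Str$, for $x\in\Xp$ and $k\in\omega$, with the following
properties.
\begin{enumerate}[(1)]
\item The set $\{x\in\Xp : \rho\in D_k^x\}$ is Borel for all $k$ and $\rho$.
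\item $\Gamma(x,c)\in[x]$ for all $x$ and $c$.
\item If $x\in\Xp$ and $c$ meets every $D_k^x$, then $\Psi(\Gamma(x,c))=c$.
\end{enumerate}
In particular, the image under $\Psi$ of every perfect orbit is comeager.
\end{prop}

\begin{proof}
Fix an enumeration of $\U\times\Str$, and let $(U,\sigma)$ be its $k$-th member. If
this pair is not free for $x$, let $D_k^x=\Str$. Otherwise let $D_k^x$ consist of
the strings that are incompatible with $\sigma$, together with the strings that
extend $\sigma'$ for some successor $(U',\sigma')$ of $(U,\sigma)$ for $x$. This set
is dense open by Lemma~\ref{lem:free}(2), and (1) holds.

Suppose $x\in\Xp$ and $c$ meets every $D_k^x$. Put $(U_0,\sigma_0)=(\G,\emptyset)$.
Given a pair $(U_j,\sigma_j)$ that is free for $x$, with $\sigma_j\subset c$, let
$(U_{j+1},\sigma_{j+1})$ be the first of its successors for $x$ such that
$\sigma_{j+1}\subset c$. There is one, because $c$ meets the dense set associated
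with $(U_j,\sigma_j)$.

Each $U_j$ meets the closed set $\G_x$, we have $\overline{U_{j+1}}\subseteq U_j$,
and the diameters tend to $0$. Hence $\bigcap_jU_j$ consists of a single arrow $g$,
and $g\in\G_x$. Put $\Gamma(x,c)=t(g)$. For every $j$ we have
$g\in U_{j+1}\cap\G_x\subseteq O_{\sigma_j}^x$, that is, $t(g)\in O_{\sigma_j}$.
Since $c=\bigcup_j\sigma_j$, this gives $\Psi(t(g))=c$.

For all other pairs $(x,c)$, put $\Gamma(x,c)=x$. The case distinction is Borel.
Each $(U_j,\sigma_j)$ is a Borel function of $(x,c)$ with countably many values,
and $g$ is the limit of any sequence of points chosen from the sets $U_j$. So
$\Gamma$ is Borel.
\end{proof}

\subsection{A join lemma}

The next lemma plays the role that the Posner--Robinson style theorem plays
in~\cite[Section~3]{RS}. It produces a generic real whose join with a given
nontrivial object computes whatever we like. Arguments in which a function that
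escapes domination guides such a construction are classical in degree theory (see,
for instance, \cite{JP}). Related results for set forcing appear in~\cite{FH}. We
need a version in which the decoding procedure is fixed in advance.

Let $f\in\omega^\omega$ and $c\in\Cant$. There is at most one way to write $c$ in
the form
\[
  c=0^{\ell_0}\,1\,r(0)\,\eta_0\;\;0^{\ell_1}\,1\,r(1)\,\eta_1\;\;\cdots,
\]
where $r\in\Cant$ and each $\eta_k$ is a string of length $f(\ell_k)$. If there is
one, put $\dec(f,c)=r$. In words, we count zeros up to the next $1$, read one bit,
and let $f$ tell us how many bits to skip. The partial map $\dec$ is Borel and has
a Borel domain, and $\dec(f,c)$ is computable from $f\oplus c$.

The \emph{modulus} of a sequence $(D_k)_{k\in\omega}$ of dense open sets is the
function $m$ defined as follows. The value $m(\ell)$ is the least number such that
every string of length at most $2\ell+2$ can be extended into
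$D_0\cap\dots\cap D_\ell$ by appending at most $m(\ell)$ bits.

\begin{lem}\label{lem:join}
Let $m$ be the modulus of $(D_k)_{k\in\omega}$, and suppose $f(\ell)\geq m(\ell)$
for infinitely many $\ell$. Then for every $r\in\Cant$ there is $c\in\Cant$ such
that $c$ meets every $D_k$ and $\dec(f,c)=r$.
\end{lem}

\begin{proof}
We build initial segments $\tau_k$ of $c$, starting with $\tau_0=\emptyset$. Given
$\tau_k$, choose $\ell_k\geq\max\{k,|\tau_k|\}$ with $f(\ell_k)\geq m(\ell_k)$. The
string $\tau_k\,0^{\ell_k}\,1\,r(k)$ has length at most $2\ell_k+2$, so it can be
extended into $D_k$ by appending at most $f(\ell_k)$ bits. As $D_k$ is closed under
extensions, there is $\eta_k$ of length exactly $f(\ell_k)$ such that
\[
  \tau_{k+1}=\tau_k\,0^{\ell_k}\,1\,r(k)\,\eta_k\in D_k.
\]
The real $c=\bigcup_k\tau_k$ is as required.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:first}}

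We first prove Theorem~\ref{thm:general}. We may assume $X\neq\emptyset$. Since $E$
is analytic, there is a Borel map $\pi\colon\Cant\to X\times X$ whose range is $E$.
Let $\Psi$, $\Gamma$, and $D_k^x$ be as in Proposition~\ref{prop:generic}. For
$x\in\Xp$, let $m_x$ be the modulus of $(D_k^x)_{k\in\omega}$. The map
$x\mapsto m_x$ is Borel.

Write $y\to z$ if one of the following holds.
\begin{enumerate}[(a)]
\item $y\notin\Xp$ and $z\in[y]$.
\item $y\in\Xp$ and $z=\Gamma(y,\Psi(z))$.
\item $y\in\Xp$, the real $r=\dec(m_y,\Psi(z))$ is defined, the second coordinate
of $\pi(r)$ is $y$, and the first coordinate $x$ satisfies $z=\Gamma(x,\Psi(z))$.
\end{enumerate}
Clause (a) is Borel by Lemma~\ref{lem:perfect}, and the other two clauses are Borel
as written. Call $y$ and $z$ adjacent if $y\neq z$ and either $y\to z$ or $z\to y$.
This defines a Borel graph.

Adjacent points are $E$-equivalent. In cases (a) and (b) we have $z\in[y]$. In case
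(c) we have $z\in[x]$ and $(x,y)=\pi(r)\in E$.

Conversely, suppose $x\mathrel{E}y$. If one of the two points is outside $\Xp$,
then by hypothesis they lie in the same orbit, and $x\to y$ by (a). So assume both
are in $\Xp$. For each $\ell$, one of the numbers $m_x(\ell)$, $m_y(\ell)$ is at
least as large as the other. Exchanging $x$ and $y$ if necessary, we may assume
\[
  m_y(\ell)\geq m_x(\ell)\quad\text{for infinitely many }\ell.
\]
Choose $r$ with $\pi(r)=(x,y)$. By Lemma~\ref{lem:join}, there is a real $c$ that
meets every $D_k^x$ and satisfies $\dec(m_y,c)=r$. Let $z=\Gamma(x,c)$. Then
$\Psi(z)=c$ by Proposition~\ref{prop:generic}(3). Hence $x\to z$ by (b), and
$y\to z$ by (c). So $x$ and $y$ are joined by a path with at most two edges. This
proves Theorem~\ref{thm:general}.

Given a Borel action of a Polish group $G$ on $X$, make it continuous by the
theorem of Becker and Kechris, and apply Theorem~\ref{thm:general} to the groupoid
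$G\times X$ and its orbit relation. This proves Theorem~\ref{thm:first}. \qed

\medskip
In view of Lemma~\ref{lem:perfect}, we also obtain the following.

\begin{cor}
Let $E$ be an analytic equivalence relation on a standard Borel space $X$. Suppose
there is a Borel action of a Polish group on $X$ whose orbits are uncountable and
contained in $E$-classes. Then $E$ has a Borel graphing of diameter at most two.
\end{cor}

%===========================================================
\section{Coding without Help}\label{sec:coding}

We now specialize to group actions and prove our second main result.

\begin{thmtwo}
Suppose a Polish group $G$ acts in a Borel way on a standard Borel space $X$, and
all orbits are uncountable. Then there is a Borel bijection
$\Theta\colon X\times\Cant\to X$ such that $\Theta(x,r)\in[x]$ for all $x$ and $r$.
\end{thmtwo}

Let us first explain what has to change. In Section~\ref{sec:graph}, the dense sets
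$D_k^x$ were needed to make a sequence of arrows converge. How small the next step
must be depends on the steps already taken from $x$, and the point $z$ does not
know them. This is why $y$ had to say which bits to skip. For a group action we can
split a set by matching its two halves with group elements. Each point then knows
a finite list of candidates for the steps that led to it, and we make the next step
small enough for all of them.

Throughout this section we assume, as we may, that $X$ is Polish and the action is
continuous. We identify each fiber with $G$, so that $A^x=\{g\in G : gx\in A\}$.
Since $(hA)^x=hA^x$, translates of negligible sets are negligible. Fix a complete
compatible metric $d_c$ on $G$ and a right-invariant compatible metric $d_r$
(see~\cite[Theorem~9.1]{Ke}). Put
$W_\varepsilon=\{g\in G : d_r(g,1)<\varepsilon\}$.

\subsection{Matchings and towers}

\begin{lem}\label{lem:match}
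Let $A\subseteq X$ be Borel, and let $W$ be an open neighborhood of $1$ in $G$.
There are Borel sets $P_k$ and elements $h_k\in W$, for $k\in\omega$, such that the
sets $P_0,h_0P_0,P_1,h_1P_1,\dots$ are pairwise disjoint subsets of $A$ and cover
$A$ up to a negligible set.
\end{lem}

\begin{proof}
Let $(h_k,B_k)_{k\in\omega}$ list all pairs consisting of an element of a countable
dense subset of $W$ and a member of a countable base for $X$. Put $C_0=A$ and
\[
  P_k=C_k\cap B_k\cap h_k^{-1}(C_k\setminus B_k),\qquad
  C_{k+1}=C_k\setminus(P_k\cup h_kP_k).
\]
Disjointness is clear, so it remains to show that $C=\bigcap_kC_k$ is negligible.
Suppose $C^x$ is comeager in a nonempty open set $U$. We may shrink $U$ so that
$UU^{-1}\subseteq W$. By Lemma~\ref{lem:perfect}, the map $g\mapsto gx$ is not
constant on $U$. So there are a basic open set $B$ and nonempty open sets
$U_0,U_1\subseteq U$ with $U_0x\subseteq B$ and $U_1x\cap B=\emptyset$. Choose $k$
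with $B_k=B$ and $h_k\in U_1U_0^{-1}$. The set $U_0\cap h_k^{-1}U_1$ is nonempty and
open, so it contains some $g$ such that $g$ and $h_kg$ both lie in $C^x$. Then
$gx\in P_k$, which contradicts $gx\in C_{k+1}$.
\end{proof}

An \emph{$n$-tower} is a triple $(P,(g_\sigma)_{\sigma\in2^n},\varepsilon)$, where
$P\subseteq X$ is Borel, $g_\sigma\in G$, and $\varepsilon>0$. The set $g_\sigma P$
is its \emph{floor} with label $\sigma$.

\begin{lem}\label{lem:towers}
There are countable families $\Tow_n$ of $n$-towers with the following properties,
where $L_\sigma$ denotes the union of all floors with label $\sigma$ of towers in
$\Tow_{|\sigma|}$.
\begin{enumerate}[(1)]
\item The floors of the towers in $\Tow_n$ are pairwise disjoint and cover $X$ up
to a negligible set.
\item If $(P,(g_\sigma),\varepsilon)\in\Tow_n$, then
$W_\varepsilon\, g_\sigma P\subseteq O(L_\sigma)$ for all $\sigma\in2^n$.
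\item For every $(P',(g'_\rho),\varepsilon')\in\Tow_{n+1}$ there are a tower
$(P,(g_\sigma),\varepsilon)\in\Tow_n$, called its parent, and $h\in G$ such that
$P'\cup hP'\subseteq P$ and $\varepsilon'\leq\varepsilon/2$, and such that for all
$\sigma,\tau\in2^n$ and $e=\pm1$,
\begin{gather}
  g'_{\sigma0}=g_\sigma,\qquad g'_{\sigma1}=g_\sigma h,\label{eq:labels}\\
  d_c(g_\sigma h^eg_\tau^{-1},\,g_\sigma g_\tau^{-1})<2^{-n},\qquad
  d_r(g_\sigma h^eg_\sigma^{-1},\,1)<\varepsilon/4.\label{eq:small}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Tow_0$ consist of the tower with $P=X$, $g_\emptyset=1$, and $\varepsilon=1$.
Suppose $\Tow_n$ is given, and let $(P,(g_\sigma),\varepsilon)\in\Tow_n$. The
elements $h$ that satisfy the finitely many inequalities~\eqref{eq:small} form an
open neighborhood $W$ of $1$. Apply Lemma~\ref{lem:match} to $P$ and $W$. For each
resulting pair $(P_k,h_k)$, define elements $g'_\rho$, $\rho\in2^{n+1}$,
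by~\eqref{eq:labels} with $h=h_k$. As the tower and $k$ vary, the sets $g'_\rho P_k$
are pairwise disjoint and cover $X$ up to a negligible set. Let $L'_\rho$ be the
union of those with label $\rho$.

The sets $L'_\rho\setminus O(L'_\rho)$ and their translates are negligible. Hence
for all $p\in P_k$ outside a negligible set there is $j\geq1$ such that
\[
  (L'_\rho)^{g'_\rho p}\text{ is comeager in }W_{\varepsilon/2^j}
  \quad\text{for every }\rho\in2^{n+1}.
\]
Let $P_{k,j}$ be the set of $p\in P_k$ for which $j$ is the least such number. It
is Borel by Lemma~\ref{lem:vaught}. Let $\Tow_{n+1}$ consist of all the towers
$(P_{k,j},(g'_\rho),\varepsilon/2^j)$ obtained in this way. Then (1) and (3) hold.
The sets $L_\rho$ and $L'_\rho$ differ by a negligible set, so
$O(L_\rho)=O(L'_\rho)$, and (2) follows from~\eqref{eq:interior}.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:second}}

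By (1) and (3) of Lemma~\ref{lem:towers}, $L_{\sigma0}$ and $L_{\sigma1}$ are
disjoint subsets of $L_\sigma$. Let $F\colon X\to\Cant$ be the reading map of the
family $(L_\sigma)$. Let $X^*$ be the set of points that lie on a floor of a tower
in $\Tow_n$ for every $n$. It is Borel, and its complement is negligible.

Fix $x\in X^*$ and $r\in\Cant$. For each $n$, let
$(P_n,(g^n_\sigma),\varepsilon_n)\in\Tow_n$ and $\tau_n\in2^n$ be the unique tower
and label with $x\in g^n_{\tau_n}P_n$. A floor with label $\sigma i$ is contained in
the floor with label $\sigma$ of the parent. So the $n$-th of these towers is the
parent of the next, and $\tau_n\subseteq\tau_{n+1}$. Put
\[
  \gamma_n=g^n_{r\Rest{n}}\,(g^n_{\tau_n})^{-1},
  \qquad\text{so that}\qquad \gamma_nx\in g^n_{r\Rest{n}}P_n.
\]
By~\eqref{eq:labels}, we have
$\gamma_{n+1}=g^n_{r\Rest{n}}\,h^e\,(g^n_{\tau_n})^{-1}$ for some
$e\in\{-1,0,1\}$, where $h$ is the element that belongs to the $(n+1)$-st tower.
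By~\eqref{eq:small} and the right invariance of $d_r$,
\[
  d_c(\gamma_{n+1},\gamma_n)<2^{-n},\qquad
  d_r(\gamma_{n+1},\gamma_n)<\varepsilon_n/4.
\]
The first inequality shows that $\gamma=\lim_n\gamma_n$ exists. The second,
together with $\varepsilon_{n+1}\leq\varepsilon_n/2$, gives
$d_r(\gamma,\gamma_n)\leq\varepsilon_n/2$. Thus
$\gamma\gamma_n^{-1}\in W_{\varepsilon_n}$, and by Lemma~\ref{lem:towers}(2),
\[
  \gamma x\in W_{\varepsilon_n}\,g^n_{r\Rest{n}}P_n\subseteq O(L_{r\Rest{n}})
  \qquad\text{for all }n.
\]
Hence $F(\gamma x)=r$. Each $\gamma_n$ is a Borel function of $(x,r)$, and so is
$\gamma$.

The Borel set $\{(x,g) : gx\in X^*\}$ has comeager sections. Borel sets with
nonmeager sections have Borel uniformizations~\cite[Theorem~18.6]{Ke}, so there is a
Borel map that moves every point into $X^*$ within its orbit. Applying this map
first, we obtain a Borel map $\Lambda\colon X\times\Cant\to X$ with
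\[
  \Lambda(x,r)\in[x]\quad\text{and}\quad F(\Lambda(x,r))=r
  \qquad\text{for all }x\in X,\ r\in\Cant.
\]

Let $\iota\colon X\times\Cant\to\Cant$ be a Borel injection. The map
$(x,r)\mapsto\Lambda(x,\iota(x,r))$ is a Borel injection of $X\times\Cant$ into $X$,
since $F$ recovers $\iota(x,r)$ from its value. The map $x\mapsto(x,0^\omega)$ is a
Borel injection in the other direction. The Schr\"oder--Bernstein construction
(see~\cite[Theorem~15.7]{Ke}) yields a Borel bijection
$\Theta\colon X\times\Cant\to X$ that agrees at each point with the first injection
or with the inverse of the second. In both cases $\Theta(x,r)\in[x]$. This proves
Theorem~\ref{thm:second}. \qed

\begin{cor}
Let $E$ be the orbit relation of a Borel action of a Polish group, all of whose
orbits are uncountable. Any equivalence relation on a standard Borel space $Y$ that
is Borel reducible to $E$ is reducible to $E$ by an injective Borel map.
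\end{cor}

\begin{proof}
If $f$ is a Borel reduction and $\iota\colon Y\to\Cant$ is a Borel injection, use
$y\mapsto\Theta(f(y),\iota(y))$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:second} gives another graphing of diameter at most two on the
union of the uncountable orbits. Let $\pi$ be a Borel map from $\Cant$ onto the
orbit relation. Join $z=\Theta(x,r)$ to $x$, and join it also to $y$ if
$\pi(r)=(x,y)$, omitting loops. This argument depends on moving whole Borel sets by
single group elements in Lemma~\ref{lem:match}, which has no evident counterpart in
a groupoid. For Theorem~\ref{thm:general}, the join argument of
Section~\ref{sec:graph} is the only proof we know.
\end{remark}

\end{document}
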